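\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Nondegenerate Isochronous Spacetimes}

\bigskip

\textit{Abstract}
\end{center}

Briscese and Calogero showed that a cosmology can be reproduced, for an arbitrarily long time $\tilde T$, by a metric of arbitrary period $T>\tilde T$. Their metrics are either degenerate or supported by distributional sources that violate the null energy condition. We remove both defects. Every compact region of a globally hyperbolic spacetime obeying the null energy condition, with space $\R^3$ or $S^3$ and with no assumption of symmetry, recurs \textit{exactly} in a smooth Lorentzian spacetime of any period $T>\tilde T$ that obeys the same condition. The periodic spacetime can be taken globally hyperbolic or, alternatively, geodesically complete. If the energy condition is strict, the globally hyperbolic version solves Einstein's equations with canonical scalar fields, and a single potential makes a whole assigned family of cosmologies isochronous. For a region of the flat $\Lambda$-CDM model and a large enough period, global hyperbolicity, completeness and the dominant energy condition hold together.

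\section{Introduction}

This paper shows that the isochronous spacetimes of \cite{BC1,BC2} have counterparts in ordinary general relativity, with smooth Lorentzian metrics and without negative null energy.

The subject originates in mechanics. Calogero and Leyvraz \cite{CL,Cal} proved that a very general autonomous system can be replaced by another one that follows the same evolution during an assigned time $\tilde T$, but whose motions all have an assigned period $T>\tilde T$. In that construction the Hamiltonian is changed, while the framework of Hamiltonian mechanics is kept.

Briscese and Calogero \cite{BC1,BC2,BC3} carried the idea over to gravitation. They start from a flat Friedmann-Robertson-Walker (FRW) metric, or more generally a synchronous one, and substitute a periodic function for its time variable. The result solves Einstein's equations with the original matter and can avoid the Big Bang, but it is \textit{degenerate} at every turning point. A second realization, given in \cite{BC2}, is nondegenerate but only continuous. Its stress-energy tensor contains delta functions, and those located at the bounces violate the null energy condition (NEC). Briscese \cite{Br} later obtained nondegenerate examples by admitting \textit{complex} metrics, and concluded that for real metrics the equivalence principle rules out the construction of isochronous universes.

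Smooth periodic universes obeying the NEC are known within the closed FRW class \cite{SHU}. Within the flat and open classes, nonstatic periodic models violate even the averaged NEC, as shown by Burwig and Easson \cite{BE}. These results concern exactly homogeneous and isotropic metrics. They do not say whether a \textit{prescribed} region, flat or inhomogeneous, can belong to a periodic universe. Without symmetry, M\"uller \cite{Mu2} proved that every spatially compact globally hyperbolic metric is conformal to a future causally complete one obeying the NEC. That theorem leaves no prescribed region unchanged, and gives neither periodicity nor past completeness.

We prove four results. Any compact region of a globally hyperbolic spacetime obeying the NEC recurs exactly in a smooth, periodic, globally hyperbolic spacetime obeying the NEC, subject only to a condition on the topology of space (Theorem \ref{t1}). It also recurs in a geodesically complete one (Theorem \ref{t2}). Under the strict NEC, one autonomous theory of canonical scalar fields realizes a whole family of such recurrences with a common period (Theorem \ref{t3}). For the flat FRW regions considered in \cite{BC1,BC2}, global hyperbolicity and completeness can be combined, even with the dominant energy condition (Theorem \ref{t4}). As in mechanics, we change the law governing the matter and keep the framework. At the end of Section 2 we show that some change of the matter cannot in general be avoided.

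Several tools are borrowed. Enforcing the NEC by a conformal factor that depends on a time function, and cutting off time functions on past or future sets, are taken from \cite{Mu2}; for interpolation between globally hyperbolic metrics see \cite{Mu1}. Reconstructing a potential from a prescribed FRW metric goes back to \cite{EM}. Nashed and Nojiri \cite{NN} realize arbitrary metrics by a sigma model whose kinetic matrix may be indefinite, with constraints added to remove the ghosts. We use instead the Nash embedding theorem, in the way Tao \cite{Tao} used it for particles in a potential well.

\section{Nondegenerate Isochronous Cosmologies}

We use the signature $(-,+,+,+)$ and units with $8\pi G=c=1$. All objects are $C^\infty$. A cosmological constant is counted as part of the stress-energy tensor. The NEC then reads $\Ric(k,k)\geq 0$ for null $k$, and we call it \textit{strict} if $\Ric(k,k)>0$ for null $k\neq 0$.

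Let $\Sigma=S^3/\Gamma$ be a spherical space form, with metric $\sigma$ of curvature one. The spacetime to be reproduced is $M=I\times S$, with metric
\begin{equation}
g=-N(t,x)^2\,dt^2+h_t~, \label{form}
\end{equation}
where $N>0$, the $h_t$ are Riemannian metrics on $S$, and $I$ is an open interval containing $[0,\tilde T]$. Every slice $t=\mathrm{const}$ is assumed to be a Cauchy surface. Any globally hyperbolic spacetime can be written in this way, since it has a time function onto $\R$ with timelike gradient and Cauchy level sets \cite{BS}. We assume that $S$ is diffeomorphic to a connected open subset of $\Sigma$, with which we identify it. This covers $\R^3$, $\R\times S^2$ and $\Sigma$ itself. The region to be reproduced is
\begin{equation}
K=[0,\tilde T]\times B~,\qquad B\subset S\ \text{compact and nonempty}.
\end{equation}
If $S=\Sigma$ one may take $B=\Sigma$.

We call \textit{isochronous with period $T$} a metric of the form (\ref{form}) on $\R\times\Sigma$ whose coefficients have period $T$ in $t$. Since $\Sigma$ is compact, such a metric is globally hyperbolic, its slices are Cauchy surfaces, and its curvature invariants are bounded.

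\begin{theorem}\label{t1}
Let $g$ obey the NEC. For every $T>\tilde T$ there is an isochronous metric $\tilde g$ of period $T$ with the following properties.

(i) $\tilde g=g$ on $K$. The two metrics have the same causal curves with both ends in $K$, and they coincide along these curves.

(ii) $\tilde g$ obeys the NEC, and it obeys the strict NEC if $g$ does.

(iii) If $g$ is synchronous ($N=1$), the lapse of $\tilde g$ is at most $1$ and equals $1$ on $\R\times B$. The lines $\R\times\{x\}$, $x\in B$, are then maximizing geodesics, and $T$ is the proper duration of a cycle.
\end{theorem}

Let $\gamma$ be a metric of the form (\ref{form}), and normalize its null vectors by $dt(k)=1$. For $u>0$ the conformal transformation law of the Ricci tensor gives
\begin{equation}
\Ric_{u^{-2}\gamma}(k,k)=\frac{2}{u}\,\cL[u]~,\qquad
\cL[u]\equiv\nabla^2u(k,k)+\frac{u}{2}\,\Ric_\gamma(k,k)~. \label{L}
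\end{equation}
Thus the NEC for $u^{-2}\gamma$ is a \textit{linear} inequality in $u$. Inequalities for $\cL$ are always meant for all normalized null vectors. These form a compact set over any compact region. We need two lemmas.

\begin{lemma}\label{l1}
Put $f(z)=\exp(A_0z-1/z)$ for $z>0$ and $f(z)=0$ for $z\leq0$. Let $\tau$ have timelike gradient on a compact set $Z$. For all large $A_0$ one has $\cL[f(\tau)]\geq0$ on $Z$, with strict inequality where $\tau>0$.
\end{lemma}

\begin{proof}
Where $\tau\leq0$ the expression vanishes. For $z>0$ put $b=A_0+z^{-2}$. Then $f'=bf$, and for $A_0\geq16$
\[
f''=(b^2-2z^{-3})f\geq(b^2-2b^{3/2})f\geq b^2f/2~.
\]
On $Z$ the quantity $|d\tau(k)|$ has a positive lower bound. Hence
\[
\cL[f(\tau)]=f''\,d\tau(k)^2+f'\,\nabla^2\tau(k,k)+\tfrac12f\,\Ric_\gamma(k,k)
\geq f\,(c\,b^2-Cb-C)~,
\]
with $c,C>0$ independent of $A_0$. Since $b\geq A_0$, this is positive for large $A_0$.
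\end{proof}

A closed FRW metric $-dt^2+e^{2y(t)}\sigma$ has density and pressure satisfying $\rho+P=2(e^{-2y}-\ddot y)$. It therefore obeys the strict NEC exactly when
\begin{equation}
\ddot y<e^{-2y}~. \label{frw}
\end{equation}

\begin{lemma}\label{l2}
Any two closed FRW stages obeying (\ref{frw}) can be smoothly joined by a third one obeying (\ref{frw}), of any assigned positive duration.
\end{lemma}

\begin{proof}
Let $y_*$ be any smooth interpolation over the assigned interval $[t_1,t_2]$. Put
\[
y=y_*-A\beta~,\qquad \beta(t)=\exp\left[-\frac{1}{(t-t_1)(t_2-t)}\right],\qquad A>0~.
\]
All derivatives of $\beta$ vanish at the end points, so $y$ is also a smooth interpolation. Near the end points $\ddot\beta\geq0$ and $y_*$ obeys (\ref{frw}), so that $\ddot y\leq\ddot y_*<e^{-2y_*}\leq e^{-2y}$ for every $A$. On the remaining compact set $\beta$ has a positive lower bound. There $e^{-2y}$ grows exponentially with $A$ and $\ddot y$ at most linearly, so (\ref{frw}) holds for large $A$.
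\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $J_j=[-j\delta,\tilde T+j\delta]$, with $\delta>0$ so small that $J_3\subset I$ and $\tilde T+6\delta<T$.

\textit{Step 1: a time function that is positive far from $K$.} Cover $J_3\times B$ by finitely many chronological pasts $I^-(e_j)$, and call their union $W$. This is an open past set, so its components are globally hyperbolic. By \cite{BS} it carries a time function $\theta$ with timelike gradient that tends to $+\infty$ along every timelike curve that is future inextendible in $W$. After adding a constant we have $\theta\leq0$ on $J_3\times B$. Let $H$ be nondecreasing, with $H(z)=0$ for $z\leq0$ and $H(z)=1$ for $z\geq1$. Set $\chi=H(\theta)$ on $W$ and $\chi=1$ elsewhere.

The function $\chi$ is smooth. Indeed, a future directed timelike curve ending at $e\in\partial W$ lies in $W$ except for its end point, so it contains a point $e'$ with $\theta(e')>1$. Since $W$ is a past set, $\theta>1$ on $I^+(e')\cap W$. Hence $\chi=1$ on the neighborhood $I^+(e')$ of $e$.

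The sets $J^-(e_j)\cap\{t\geq-3\delta\}$ are compact. So $\chi=1$ on $J_3\times(S\setminus B')$ for some compact $B'\subset S$, and we extend $\chi$ by $1$ to $J_3\times\Sigma$. Define
\begin{equation}
\tau=t-\tilde T+(\tilde T+2\delta)\,\chi~.
\end{equation}
On $J_3\times S$ its differential is $dt$ plus a nonnegative multiple of $d\theta$, so it is a time function with timelike gradient for $g$. It equals $t-\tilde T$ over $B$ and $t+2\delta$ outside $B'$.

\textit{Step 2: closing the universe.} Choose a cutoff $\kappa$ with values in $[0,1]$, equal to $1$ on an open neighborhood $U$ of $J_1\times B'$, and compactly supported in the interior of $J_2\times S$. On $J_3\times\Sigma$ put
\[
\gamma=\kappa\,g+(1-\kappa)(-dt^2+\sigma)~.
\]
This has the form (\ref{form}). On $Z=J_1\times\Sigma$ the $\gamma$-gradient of $\tau$ is timelike, because at each point either $\gamma=g$ or $d\tau=dt$. Fix $A_0$ so that Lemma \ref{l1} applies to $\tau$ on $Z$, and to $t-\tilde T$ and $-t$ on $J_3\times\Sigma$. Let $\zeta(t)\geq0$ equal $1$ near $J_1$ and vanish outside $J_2$. Set
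\begin{equation}
u=1+A_1\,\zeta(t)f(\tau)+A_2\left[f(t-\tilde T)+f(-t)\right],\qquad A_1,A_2>0~. \label{u}
\end{equation}

We check $\cL[u]\geq0$ on three sets. On $Z\cap U$ all terms of (\ref{u}) contribute nonnegatively: the first because $g$ obeys the NEC, the others by Lemma \ref{l1}. The first contribution is positive if the NEC is strict. On the compact set $Z\setminus U$ we have $\tau\geq\delta$, so a large $A_1$ gives $\cL[u]>0$ there for every $A_2$. On the closure of $(J_3\setminus J_1)\times\Sigma$, either $t-\tilde T$ or $-t$ is at least $\delta$, so a large $A_2$ then gives $\cL[u]>0$. Thus $u^{-2}\gamma$ has property (ii).

\textit{Step 3: closing the cycle.} Let $u_0(t)$ be the function (\ref{u}) with $\tau$ replaced by $t-\tilde T$. Then $u\geq u_0\geq1$. Moreover $u=u_0$ over $B$ and for $t\notin J_2$, and $u_0=1$ on $[0,\tilde T]$. Introduce the time $s=\int_0^tdt'/u_0(t')$. It agrees with $t$ on $[0,\tilde T]$, and it maps $J_3$ onto an interval $[s_-,s_+]$ of length at most $\tilde T+6\delta<T$.

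Near both ends of this interval $u^{-2}\gamma=-ds^2+u_0^{-2}\sigma$, which is a closed FRW metric obeying the strict NEC. Fill the gap $[s_+,s_-+T]$ by Lemma \ref{l2}, repeat periodically, and rename $s$ as $t$. This defines $\tilde g$, and (ii) holds. If $N=1$, the lapse of $\tilde g$ is $u_0/u$ on $[s_-,s_+]$ and $1$ in the gap, which gives (iii).

Finally, $K$ is contained in $\{t\geq0,\ \tau\leq0\}\subset[0,\tilde T]\times B'$, where $u=1$ and $\gamma=g$. For $0\leq t\leq\tilde T$, both $t$ and $\tau$ are time functions for both metrics. A causal curve of either metric with ends in $K$ therefore stays in this set. This proves (i).
\end{proof}

If $g$ obeys only the nonstrict NEC, as vacuum metrics do, one may add $\varepsilon\zeta(t)f(t+2\delta)$ to (\ref{u}). For small $\varepsilon>0$ this gives an isochronous metric obeying the strict NEC, and it converges to $g$ in $C^\infty(K)$ as $\varepsilon\to0$.

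\paragraph{A geodesically complete realization.}
Periodicity and bounded curvature do not by themselves guarantee completeness. A light ray might be blueshifted by a fixed factor in each cycle, and then its affine length would be finite. The next construction prevents this by letting every light ray escape to infinity. In exchange, global hyperbolicity is no longer asserted, although $t$ remains a global time function.

\begin{theorem}\label{t2}
Let $g$ obey the NEC, and let $T>\tilde T$ and $x_0\in B$. There is a connected open set $\Omega\subset\R\times\Sigma$, invariant under $t\mapsto t+T$ and containing $K$ and $\R\times\{x_0\}$, that carries a $T$-periodic metric of the form (\ref{form}) with properties (i) and (ii) and with all geodesics complete. If $N=1$, the line $\R\times\{x_0\}$ is a geodesic with proper time $t$.
\end{theorem}

\begin{proof}
The lengths of the $\sigma$-geodesic segments from $x_0$ to itself form a discrete set. Choose $\eta_1>2\pi$ outside this set. By compactness, $x_0$ has an open neighborhood $O$ such that no geodesic segment of length $\eta_1$ has both ends in $O$.

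Put $\omega=2\pi/\eta_1<1$ and $D=[-\eta_1/2,3\eta_1/2]$. On $D\times\Sigma$ consider the metric $E=-d\eta^2+\sigma$ and the function $w_0=1-\cos\omega\eta$. For this metric,
\[
\cL[w_0]=w_0''+w_0=1-(1-\omega^2)\cos\omega\eta\geq\omega^2~.
\]
Let $\psi$ be a cutoff that equals $1$ on $\{0,\eta_1\}\times(\Sigma\setminus O)$ and vanishes near $D\times\{x_0\}$ and near $\partial D\times\Sigma$. For small $\varepsilon>0$ the function
\[
w=w_0+\varepsilon(1-2\psi)
\]
has $\cL[w]>0$. It is negative on $\{0,\eta_1\}\times(\Sigma\setminus O)$. By the choice of $O$,
\begin{equation}
\text{every null geodesic of $E$ that crosses $D\times\Sigma$ meets $\{w<0\}$.} \label{hit}
\end{equation}

We call \textit{passage} the set $\{w>0\}$ with the metric $a_0^2w^{-2}E$, where $a_0>0$ is a constant. It obeys the strict NEC by (\ref{L}). In the time defined by $dt=a_0\,d\eta/(w_0+\varepsilon)$, it has the closed FRW form near its two ends and near the line $x=x_0$. For small $a_0$ it fits inside the gap of Step 3. We insert it there, attach its ends by Lemma \ref{l2}, and repeat periodically. Let $\Omega$ be the component containing $\R\times\{x_0\}$. All claims except completeness follow as before.

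Suppose that a geodesic $c(\lambda)$ cannot be extended to a finite value $\lambda_*$ of its affine parameter. Within a passage put $p=w^{-2}\dot c$. We measure $p$ with the Riemannian metric $d\eta^2+\sigma$, which is parallel for the connection of $E$. In terms of that connection the geodesic equation is
\[
\frac{Dp}{d\lambda}=-\frac{e}{w}\,\mathrm{grad}_Ew~,\qquad e=w^2E(p,p)=\mathrm{const}~.
\]
Since $|e|^{1/2}\leq w|p|$, it follows that
\begin{equation}
\left|\frac{Dp}{d\lambda}\right|\leq C|p|~,\qquad
\left|\frac{d}{d\lambda}\frac1w\right|=|dw(p)|\leq C|p|~. \label{est}
\end{equation}
If $c$ stayed in one passage as $\lambda\to\lambda_*$, both $|p|$ and $1/w$ would stay bounded, and $c$ could be extended.

The closure of the complement of the passages is compact modulo the period. Hence, for $\lambda$ close to $\lambda_*$, the velocity is arbitrarily large whenever $c$ lies in that set. As its Lorentzian norm is constant, $|\dot t|$ is then comparable with the size of the velocity, and the geodesic equation gives $|\ddot t|\leq C\dot t^2$. So between two passages $t$ is monotone and $|\dot t|$ changes by a bounded factor. Thus $c$ cannot remain between two passages either.

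It follows that $c$ enters and leaves passages infinitely often, on intervals $[\lambda_j,\lambda_j']$ with $\lambda_j'-\lambda_j\to0$ and $|p(\lambda_j)|\to\infty$. The unit vectors $p(\lambda_j)/|p(\lambda_j)|$ have a subsequence converging to a null vector. By (\ref{est}) and Gronwall's inequality, $p/|p(\lambda_j)|$ differs from a parallel field along the $j$-th arc by an amount that tends uniformly to zero. Hence for large $j$ the coordinate $\eta$ is monotone on the arc, which therefore crosses the whole passage. Parametrized by $\eta$, these arcs converge to a null geodesic of $E$ that crosses $D\times\Sigma$ inside $\{w\geq0\}$. This contradicts (\ref{hit}).
\end{proof}

\paragraph{An autonomous theory.}
So far the stress-energy tensor has been read off from the metric. We now derive the metrics of Theorem \ref{t1} from the action
\begin{equation}
\int\sqrt{-g}\left[\tfrac12R-\tfrac12g^{\mu\nu}\,\partial_\mu\phi\cdot\partial_\nu\phi-V(\phi)\right]d^4x~, \label{action}
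\end{equation}
where $\phi$ takes values in Euclidean $\R^m$. The field equations are
\begin{equation}
R_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi+V(\phi)\,g_{\mu\nu}~,\qquad
\Box\phi=\nabla V(\phi)~. \label{eq}
\end{equation}
Isochrony means that different solutions of one theory share their period, so we treat a whole family at once. Let $\cQ$ be a closed manifold of dimension $d\geq0$. Families whose parameters range over a cube are included, by writing each parameter as the cosine of an angle.

\begin{theorem}\label{t3}
Let $g_q$, $q\in\cQ$, be a smooth family of metrics on $M$ as above, each obeying the strict NEC, and let $T>\tilde T$. Put $n=d+4$ and
\[
m=\max\{n(n+5)/2,\ n(n+3)/2+5\}~,
\]
so that $m=19$ for a single metric. There are one potential $V\in C^\infty(\R^m)$, constant outside a compact set, and a smooth family $(\tilde g_q,\phi_q)$ of solutions of (\ref{eq}) on $\R\times\Sigma$, all of period $T$, such that each $\tilde g_q$ is isochronous and has properties (i)--(iii) relative to $g_q$.
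\end{theorem}

\begin{proof}
\textit{Step 1: the metrics.} The function $\tau$ built for one value of $q$ remains a time function with timelike gradient on $J_3\times S$ for nearby values, because $d\tau=dt$ outside a compact set. These conditions are convex. A partition of unity on $\cQ$ therefore gives a smooth family $\tau_q$ with the properties used above and with a common $B'$. By compactness, $\kappa,\zeta,A_0,A_1,A_2$ can be chosen independent of $q$. Then $u_0$ and $s$ are independent of $q$, and the gap can be filled in the same way for all $q$. Using Lemma \ref{l2} twice, we include in the gap a static stage $-dt^2+a_1^2\sigma$ of fixed duration, whose radius $a_1$ is chosen below.

From now on we work on the closed manifold $X=(\R/T\mathbb Z)\times\Sigma$ and write $g$ for $\tilde g_q$.

\textit{Step 2: the values of the potential.} Finsler's lemma \cite{Fi} states that if a quadratic form is positive on the nonzero null vectors of a second one, then adding a suitable multiple of the second makes it positive definite. So at each point there is a number $v$ such that
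\begin{equation}
F_{\mu\nu}\equiv R_{\mu\nu}-v\,g_{\mu\nu}\quad\text{is positive definite}. \label{F}
\end{equation}
This condition is open, and convex in $v$, so $v$ can be chosen smooth on $\cQ\times X$. For a perfect fluid it reads
\begin{equation}
-\tfrac12(\rho+3P)<v<\tfrac12(\rho-P)~, \label{fluid}
\end{equation}
and on the static stage it reads $0<v<2a_1^{-2}$.

We also arrange that
\begin{equation}
\int_Xv\,\sqrt{-g}\,d^4x\quad\text{is independent of }q~. \label{const}
\end{equation}
First choose $v$ on $[s_-,s_+]\times\Sigma$, independent of $q$ near the ends. Its integral $\mathcal I(q)$ over this set does not depend on $a_1$. Extend $v$ over the gap independently of $q$, with $v=a_1^{-2}$ on the static stage. Then subtract $\mathcal I(q)\,b(t)/(a_1^3\,\mathrm{vol}\,\Sigma)$, where $b$ is a fixed function of integral one supported inside the static stage. This gives (\ref{const}), and for large $a_1$ it preserves (\ref{F}).

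\textit{Step 3: the fields.} Let $\partial_a$ denote derivatives with respect to local coordinates $q^a$ on $\cQ$. Define
\[
r_a\equiv\partial_av+\tfrac12g^{\mu\nu}\partial_aF_{\mu\nu}
=-\frac{\partial_a(v\sqrt{-g})}{\sqrt{-g}}+\tfrac12g^{\mu\nu}\partial_aR_{\mu\nu}~.
\]
The last term is a divergence by Palatini's identity. Together with (\ref{const}), this shows that $r_a$ has integral zero over $X$. Hence there are vector fields $Y_a$ on $X$ with
\begin{equation}
\nabla_\mu Y_a^\mu=r_a~. \label{Y}
\end{equation}
Explicitly, fix a Riemannian metric on $X$, let $j$ be the density of the volume of $g$ relative to it, and take $Y_a=j^{-1}\mathrm{grad}\,\Delta^{-1}(jr_a)$ with the operators of that fixed metric. This expression is smooth in $q$ and linear in $r_a$, so $Y_a\,dq^a$ is globally defined.

Let $k_{ab}$ be a Riemannian metric on $\cQ$. For large $A$ the form
\begin{equation}
F_{\mu\nu}\,dx^\mu dx^\nu+2\,g_{\mu\nu}Y_a^\nu\,dx^\mu dq^a+A\,k_{ab}\,dq^adq^b \label{big}
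\end{equation}
is positive definite on $\cQ\times X$. By Nash's theorem in G\"unther's form \cite{Na,Gu}, every closed Riemannian $n$-manifold has a smooth isometric embedding in $\R^m$, with $m$ as stated. Let $\Phi$ be such an embedding of (\ref{big}), and set $\phi_q=\Phi(q,\cdot)$.

\textit{Step 4: the potential.} We have $\partial_\mu\Phi\cdot\partial_\nu\Phi=F_{\mu\nu}$. The contracted Bianchi identity then gives
\[
\Box\Phi\cdot\partial_\nu\Phi
=\nabla^\mu\left(F_{\mu\nu}-\tfrac12g_{\mu\nu}F^\alpha{}_\alpha\right)
=\nabla^\mu\left(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+v\,g_{\mu\nu}\right)=\partial_\nu v~.
\]
We also have $\partial_\mu\Phi\cdot\partial_a\Phi=g_{\mu\nu}Y_a^\nu$, so (\ref{Y}) gives
\[
\Box\Phi\cdot\partial_a\Phi=\nabla_\mu Y_a^\mu-\tfrac12g^{\mu\nu}\partial_aF_{\mu\nu}=\partial_av~.
\]
Thus $\Box\Phi\cdot d\Phi=dv$ on $\cQ\times X$. Each point of a thin tube around the image of $\Phi$ is uniquely $\Phi(z)+\mathbf n$, with $z\in\cQ\times X$ and $\mathbf n$ normal to the image at $\Phi(z)$. On the tube define
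\[
V(\Phi(z)+\mathbf n)=v(z)+\Box\Phi(z)\cdot\mathbf n~,
\]
and away from the image interpolate to the constant $1$ by a cutoff. Then $V(\Phi)=v$, and $\nabla V(\Phi)$ has the same tangential and normal components as $\Box\Phi$. Both equations (\ref{eq}) follow.
\end{proof}

The theory (\ref{action}) has no ghosts and contains no prescribed function of the coordinates. Since $V$ is bounded, it describes a cosmological constant $\min V$, possibly negative, together with matter obeying the dominant energy condition (DEC). Note also that for $d=0$ condition (\ref{const}) is empty. In that case the proof applies to \textit{any} isochronous metric obeying the strict NEC. If (\ref{F}) can be met with $v>0$, a thin enough tube gives $V>0$, and the total stress-energy tensor obeys the DEC.

\paragraph{Flat FRW cosmologies.}
For the metrics studied in \cite{BC1,BC2} one need not choose between Theorems \ref{t1} and \ref{t2}.

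\begin{theorem}\label{t4}
Let $g=-dt^2+\alpha(t)^2d\vec x^{\,2}$ on $I\times\R^3$ have $\rho+P>0$, and let $B$ be any closed ball about the origin. For every $T>\tilde T$, the region $K$ embeds isometrically in an isochronous solution of (\ref{eq}) on $\R\times S^3$, with $m=19$ and a suitable $V$, that is globally hyperbolic and geodesically complete. A cycle lasts a proper time $T$ along the geodesic that continues the line $\vec x=0$. If $\rho>|P|$, then for every sufficiently large $T$ one can take $V>0$, so that the DEC holds.
\end{theorem}

The condition $\rho>|P|$ holds at all times after the Big Bang in the $\Lambda$-CDM model.

\begin{proof}
In conformal time, $g=a(\eta)^2(-d\eta^2+d\vec x^{\,2})$ and $K=[0,\eta_*]\times B$. Choose $\delta>0$ so that $a$ is defined near $J=[-\delta,\eta_*+\delta]$ and $\int_Ja\,d\eta<T$. Let $r=|\vec x|$ and let $\varphi$ be the polar angle on $S^3$. The Penrose map
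\[
\xi\pm\ell\varphi=2\ell\arctan\frac{\eta\pm r}{2\ell}
\]
embeds Minkowski space in $\R\times S^3$, and
\[
E_\ell\equiv-d\xi^2+\ell^2\sigma
=\frac{-d\eta^2+d\vec x^{\,2}}{\left[1+(\eta+r)^2/4\ell^2\right]\left[1+(\eta-r)^2/4\ell^2\right]}~.
\]
As $\ell\to\infty$, we have $\xi\to\eta$ and hence $a(\xi)^2E_\ell\to g$, smoothly on compact sets. Let $\kappa$ be a rotationally symmetric cutoff, equal to $1$ on $K$ and compactly supported in the interior of $J\times\R^3$. For large $\ell$ its support lies in the interior of $\{\xi\in J\}$. On this slab put
\[
g'=\kappa\,g+(1-\kappa)\,a(\xi)^2E_\ell~.
\]

The metric $g'$ is conformal to $E_\ell$ and equals $g$ on $K$. On the support of $\kappa$ it is $C^2$-close to $g$. Elsewhere it is a closed FRW metric with density $\rho+3/(\ell a)^2$ and pressure $P-1/(\ell a)^2$. So for large $\ell$ it obeys the strict NEC. If $\rho>|P|$, it moreover admits $v>0$ in (\ref{F}), by (\ref{fluid}). The central line is a geodesic by symmetry, and for large $\ell$ its length in the slab is less than $T$. We complete the cycle by Lemma \ref{l2} and use proper time on the central line to label the slices. The case $d=0$ of the previous proof supplies $\phi$ and $V$.

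The resulting metric is $\tilde g=e^{2\psi}E_\ell$, with $\psi$ periodic in $\xi$. Completeness follows by the argument of \cite{RS}. Along a geodesic $c$,
\[
\frac{d}{d\lambda}\,\tilde g(\partial_\xi,\dot c)=(\partial_\xi\psi)\,\tilde g(\dot c,\dot c)~,
\]
and the right side is bounded. Hence $\dot\xi$, and with it the whole velocity, is bounded on bounded intervals of $\lambda$.

If $\rho>|P|$ we complete the cycle differently. Write a closed FRW metric as $e^{2y}(-dz^2+\sigma)$ and set $dy/dz=\tan\vartheta$, with $|\vartheta|<\pi/2$. The Friedmann equations give
\[
\rho+P=\frac{2\,(1-\vartheta')}{e^{2y}\cos^2\vartheta}~,\qquad
\rho-P=\frac{2\,(2+\vartheta')}{e^{2y}\cos^2\vartheta}~.
\]
Thus $\rho>|P|$ means $-2<\vartheta'<1$. Take the function $\vartheta$ of $a(\xi)^2E_\ell$, with $z=\xi/\ell$ and $\xi\in J$. Extend it to a compactly supported function on $\R$ obeying the same bounds: on each side, quickly cut off its derivative and then bring it slowly to zero. Adding a separate long bump of suitable height, we also achieve $\int\tan\vartheta\,dz=0$. The metric is then static at both ends, with the same radius. We join the ends by a static stage of any duration, keeping $g'$ on the slab. This gives every sufficiently large period, with $v>0$ admissible everywhere, and hence with $V>0$. The proof of completeness is unchanged.
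\end{proof}

There is no conflict with \cite{BE}: this universe is exactly flat FRW on $K$, but it is not globally homogeneous.

\paragraph{Limits of the construction.}
Classical arguments, for which see \cite{HE,ON}, show that Theorem \ref{t1} cannot be strengthened in three natural directions.

(a) \textit{The NEC cannot be replaced by the strong energy condition.} Let $K$ be a slab of an expanding closed dust universe. Under that condition, Hawking's theorem bounds the length of all timelike curves to the past of an expanding compact Cauchy slice. In an isochronous metric the lines $x=\mathrm{const}$ have infinite past length. In particular, no isochronous extension of this $K$ can contain dust alone.

(b) \textit{The NEC cannot be replaced by the DEC.} Let $K$ be a slab of the Taub vacuum universe on $S^3$. By the conservation theorem \cite[Section 4.3]{HE}, a stress-energy tensor that obeys the DEC and vanishes on a Cauchy surface vanishes everywhere. An isochronous extension obeying the DEC would thus be vacuum, and would embed isometrically in the maximal globally hyperbolic development \cite{CG}. That development is the Taub region \cite{CI}, which has finite four-volume. An isochronous metric has infinite four-volume.

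(c) \textit{No other closed manifold can replace $\Sigma$.} This is a variant of the trapped surface arguments of \cite{GL}. A connected closed three-manifold that is not a spherical space form has infinite fundamental group, by Perelman's theorem \cite{MT}. Give it any metric $h$ and put $g=-dt^2+e^{2At(\tilde T-t)}h$. For large $A$ this obeys the NEC near $[0,\tilde T]$. Suppose the whole slab had a $T$-periodic extension of the form (\ref{form}) obeying the NEC, and pass to the universal cover. Fix $r$ below the injectivity radius of $h$. For large $A$, every geodesic sphere of radius $r$ has both null expansions negative at $t=\tilde T$ and both positive at $t=T$.

Let $S_0$ be such a sphere at $t=\tilde T$. Its causal future meets the noncompact slice $t=T$ in a compact set. Let $S_1$ be a sphere of radius $r$ in that slice, centered at distance $r$ from this set. Then $S_0$ and $S_1$ are joined by a causal curve but by no timelike curve. The causal curve is therefore a null geodesic normal to both, with no interior focal points. At an interior point, the null hypersurface issuing from $S_1$ touches the one issuing from $S_0$ from the past, so their expansions satisfy $\Theta_1\leq\Theta_0$. But Raychaudhuri's equation gives $\Theta_0<0<\Theta_1$, a contradiction.

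\section{Conclusions}

The equivalence principle excludes the periodic changes of time used in \cite{BC1,BC2}, but it does not exclude the phenomenon they were meant to exhibit. Under the stated topological condition, the geometry of any bounded region, however large, is compatible with exact recurrence in a smooth Lorentzian universe obeying the NEC. When the NEC is strict, canonical scalar fields suffice to produce that recurrence, with one period for a whole assigned family of solutions.

The results have definite limits. What is reproduced on $K$ is the metric, and with it the total stress-energy tensor, but not the composition of the matter. The potential is tailored to the given family, and we claim neither that its other solutions are periodic nor that the periodic ones are stable. Two questions remain open for general $K$: whether a periodic extension can be globally hyperbolic and geodesically complete at once, and whether the weak energy condition can be preserved.

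\end{document}
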